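# A short proof of the state-space theorem for multifactor approximations of nonnegative Volterra processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abi Jaber, Bayer and Breneis showed that the multifactor lift of a nonnegative Volterra process has a state space that is an explicit linear image of the orthant. Their proof uses a stochastic viability theorem for convex sets and an entry-by-entry matrix computation. We prove the full result in about a page. One application of Itô's formula replaces the viability theorem, and one identity replaces the matrix computation. The only other input is the classical existence theorem for unconstrained stochastic differential equations.

## 1. Introduction

### 1.1 The theorem

Fix $N\ge1$, nodes $0<x_1\le\dots\le x_N$, weights $w_1,\dots,w_N>0$ and a vector $y_0\in\mathbb R^N$. Write
$$X=\operatorname{diag}(x),\qquad \mathbf 1=(1,\dots,1)^\top,\qquad \bar w=w^\top\mathbf 1,$$
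and let $e_1,\dots,e_N$ be the standard basis. Let $b,\sigma:\mathbb R\to\mathbb R$ be continuous and of at most linear growth, with
$$b(0)\ge0,\qquad \sigma(0)=0 .$$
For a scalar Brownian motion $W$, consider the equation in $\mathbb R^N$
$$dY_t=-X(Y_t-y_0)\,dt+b(w^\top Y_t)\,\mathbf 1\,dt+\sigma(w^\top Y_t)\,\mathbf 1\,dW_t. \tag{1}$$

A set $\mathcal D\subset\mathbb R^N$ is a *state space* if, for every starting point $Y_0\in\mathcal D$, equation (1) has a weak solution that almost surely lies in $\mathcal D$ for all $t\ge0$.

Following [1], a matrix $Q\in\mathbb R^{N\times N}$ is *admissible* if:

- (A1) $Q$ is invertible;
- (A2) $e_N^\top Q=w^\top$;
- (A3) $Q\mathbf 1=\bar w\,e_N$;
- (A4) $(QXQ^{-1})_{ij}\le0$ for all $i\ne j$.

Assume $w^\top y_0\ge0$, and put
$$\mu=\frac{w^\top y_0}{w^\top X^{-1}\mathbf 1}\ge0,\qquad p=y_0-\mu X^{-1}\mathbf 1 .$$
Then
$$w^\top p=0,\qquad X(y_0-p)=\mu\mathbf 1. \tag{2}$$

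**Theorem 1** (Abi Jaber, Bayer and Breneis [1]).

**(a)** *For every admissible $Q$, the set $\mathcal D=p+Q^{-1}\mathbb R^N_+$ is a state space for (1).*

**(b)** *The matrix $Q$ defined by*
$$(Qy)_i=\sum_{k\le i}w_k\,(y_k-y_{i+1})\quad(i<N),\qquad (Qy)_N=w^\top y \tag{3}$$
*is admissible.*

If $y_0$ is a nonnegative multiple of $X^{-1}\mathbf 1$, then $p=0$, and (a) is exactly the main theorem of [1], Theorem 2.3. For general $y_0$, part (a) is Corollary 2.7 there. Part (b) is Theorem 2.2 there. Numbering and comparisons refer to the arXiv version of [1].

### 1.2 Previous work

The nonnegativity of the scalar Volterra process $w^\top Y$ can be obtained from resolvents, as in Abi Jaber, Larsson and Pulido [4]. It can also be obtained from nonnegativity-preserving kernels and approximation schemes, as in Alfonsi [5] and Abi Jaber, Alfonsi and Szulda [2]. Abi Jaber and El Euch [3] and Cuchiero and Teichmann [6] described state spaces of Markovian lifts implicitly, through resolvents.

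The explicit cones of Theorem 1 are due to [1], which contains the only earlier proof that I know. That proof has two parts.

- For (a), it changes variables and applies a viability criterion for the orthant [1, Lemma 2.11]. This criterion carries the probabilistic content and is not proved in [1]. It is quoted from Da Prato and Frankowska's viability theory for convex sets [7].
- For (b), it writes down a candidate inverse $R$ and checks $QR=I$ in six cases. It then computes the off-diagonal entries of $QXR$ in four more cases.

### 1.3 What is new

The contribution of this note is the proof in Section 2, which removes both of these steps.

1. **Part (a) needs no viability or invariance theorem.** We evaluate the coefficients at the positive part of the transformed state, and apply Itô's formula to the cube of the negative part. The stochastic integral and the Itô correction both vanish identically. No expectation, stopping time, local time, Gronwall estimate or approximation is needed.
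2. **Part (b) needs no case analysis.** The single identity (7) gives both (A1) and (A4).

Section 3, which is not needed for Theorem 1, gives two consequences. It recovers [1, Lemma 2.6] without M-matrix theory. It also gives a necessary and sufficient version of (a), which is not stated in [1].

Several ideas are borrowed. The change of variables and the signs of the coefficients on the boundary come from [1]. Evaluating coefficients at the positive part is a classical device for square-root diffusions [9, Example IV.8.2]. Testing with a function that vanishes on the domain is also standard; compare the half-space setting of [8]. The vectors $h_i$ below are weighted Helmert contrasts [10], and sign properties like (A4) for such orthogonal bases go back to Soules [11]. We use no result from these sources in these steps.

### 1.4 The one external input

Besides Itô's formula, we use only the following textbook result [9, Theorems IV.2.3 and IV.2.4].

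**Skorokhod's existence theorem.** *Let $F,G:\mathbb R^N\to\mathbb R^N$ be continuous and of at most linear growth. Then, for every starting point in $\mathbb R^N$, the equation $dZ_t=F(Z_t)\,dt+G(Z_t)\,dW_t$ has a continuous weak solution on $[0,\infty)$.*

This theorem involves no constraint and says nothing about where the solution lies.

## 2. Proof of Theorem 1

Write $u^+=\max(u,0)$ and $u^-=\max(-u,0)$, taken coordinatewise for vectors.

### Proof of (a)

Let $A=-QXQ^{-1}$, so that $A_{ij}\ge0$ for $i\ne j$ by (A4). If $z=Q(y-p)$, then (A2), (A3) and (2) give
$$w^\top y=z_N,\qquad -QX(y-y_0)=Az+\bar w\mu\,e_N .$$
Hence $Y$ solves (1) if and only if $Z=Q(Y-p)$ solves
$$dZ_t=\beta(Z_t)\,dt+\gamma(Z_t)\,dW_t, \tag{4}$$
where
$$\beta(z)=Az+\bar w\big(\mu+b(z_N)\big)e_N,\qquad \gamma(z)=\bar w\,\sigma(z_N)\,e_N .$$

Let $Y_0\in\mathcal D$. The maps $z\mapsto\beta(z^+)$ and $z\mapsto\gamma(z^+)$ are continuous and of at most linear growth. So Skorokhod's theorem gives a weak solution of
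$$dZ_t=\beta(Z_t^+)\,dt+\gamma(Z_t^+)\,dW_t,\qquad Z_0=Q(Y_0-p)\in\mathbb R^N_+. \tag{5}$$

Fix $i$. Whenever $z_i<0$ we have $z_i^+=0$, and therefore
$$\beta_i(z^+)=\sum_{j\ne i}A_{ij}z_j^++\bar w\big(\mu+b(0)\big)\delta_{iN}\ge0,\qquad \gamma_i(z^+)=\bar w\,\sigma(0)\,\delta_{iN}=0. \tag{6}$$

Let $U_t=(Z^i_t)^-$ be the negative part of the $i$-th coordinate, so that $U_0=0$. The function $u\mapsto(u^-)^3$ is $C^2$, with derivatives $-3(u^-)^2$ and $6u^-$. By Itô's formula, almost surely for all $t\ge0$,
$$U_t^3=-3\int_0^tU_s^2\,\beta_i(Z_s^+)\,ds-3\int_0^tU_s^2\,\gamma_i(Z_s^+)\,dW_s+3\int_0^tU_s\,\gamma_i(Z_s^+)^2\,ds .$$
At each time $s$, either $U_s=0$ or (6) applies to $z=Z_s$. So the first integrand is nonnegative and the other two vanish identically. Thus $U_t^3\le0$, which means $Z^i_t\ge0$.

This holds for every $i$, so $Z=Z^+$ and (5) coincides with (4). Hence $Y=p+Q^{-1}Z$ is a $\mathcal D$-valued weak solution of (1) started at $Y_0$. ∎

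### Proof of (b)

Conditions (A2) and (A3) are immediate from (3).

Use the inner product $\langle u,v\rangle=\sum_kw_ku_kv_k$. Then $(Qy)_i=\langle h_i,y\rangle$, where
$$h_i=\Big(\underbrace{1,\dots,1}_{i},\,-\frac{w_1+\dots+w_i}{w_{i+1}},\,0,\dots,0\Big)^{\!\top}\quad(i<N),\qquad h_N=\mathbf 1 .$$
For $i<j$, the vector $h_j$ equals $1$ on the support $\{1,\dots,i+1\}$ of $h_i$. Hence, for every $f\in\mathbb R^N$,
$$\langle h_i,\operatorname{diag}(f)\,h_j\rangle=\langle h_i,f\rangle=\sum_{k\le i}w_k\,(f_k-f_{i+1})\qquad(i<j). \tag{7}$$

Taking $f=\mathbf 1$ shows that the $h_i$ are pairwise orthogonal, so $Qh_j=\langle h_j,h_j\rangle\,e_j$ for every $j$. Since $h_j\ne0$, the matrix $Q$ is invertible, and
$$(QXQ^{-1})_{ij}=\frac{\langle h_i,Xh_j\rangle}{\langle h_j,h_j\rangle}.$$
The numerator is symmetric in $i$ and $j$. Taking $f=x$ in (7) shows that it is nonpositive for $i\ne j$, because $x$ is nondecreasing. This is (A4). ∎

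## 3. Two consequences

The first recovers Lemma 2.6 and Corollary 2.9 of [1].

**Corollary 2.** *For every admissible $Q$, we have $y_0\in\mathcal D$. Moreover, let $K(t)=\sum_iw_ie^{-x_it}$. For every $v\ge0$, the Volterra equation*
$$V_t=v+\int_0^tK(t-s)\,\big(b(V_s)\,ds+\sigma(V_s)\,dW_s\big)$$
*has a nonnegative weak solution.*

*Proof.* The set $\mathcal D$ is closed and does not depend on $b$ or $\sigma$. Apply Theorem 1(a) with $b=\sigma=0$ and $Y_0=p$. The only solution is $y_0+e^{-tX}(p-y_0)$. It stays in $\mathcal D$ and tends to $y_0$, so $y_0\in\mathcal D$.

Now return to general $b$ and $\sigma$. Choose $y_0$ with $w^\top y_0=v$, take $Q$ from (3), and let $Y$ be a $\mathcal D$-valued solution with $Y_0=y_0$. Then $V=w^\top Y=(Q(Y-p))_N$ is nonnegative. Variation of constants gives
$$Y_t=y_0+\int_0^te^{-(t-s)X}\mathbf 1\,\big(b(V_s)\,ds+\sigma(V_s)\,dW_s\big).$$
Multiplying by $w^\top$ gives the Volterra equation. ∎

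The second shows that the argument of Section 2 uses only conditions that are necessary.

**Proposition 3.** *Drop the assumptions $b(0)\ge0$ and $w^\top y_0\ge0$. Let $Q$ satisfy (A1)–(A3), and let $p$ be any vector with $w^\top p=0$. Then $p+Q^{-1}\mathbb R^N_+$ is a state space for (1) if and only if (A4) holds and*
$$c:=Q\big(X(y_0-p)+b(0)\mathbf 1\big)\in\mathbb R^N_+ .$$

*Proof.* The substitution $Z=Q(Y-p)$ again gives (4), with the same $A$ and $\gamma$, and with
$$\beta(z)=Az+c+\bar w\big(b(z_N)-b(0)\big)e_N .$$
If $z_i=0$, then $\gamma_i(z)=0$ and $\beta_i(z)=\sum_{j\ne i}A_{ij}z_j+c_i$. So the two conditions give the signs in (6), and the proof of Theorem 1(a) applies unchanged.

Conversely, suppose the set is a state space. Take $z\in\mathbb R^N_+$ with $z_i=0$, and an $\mathbb R^N_+$-valued solution $Z$ of (4) started at $z$. Let $\tau>0$ be its exit time from the unit ball around $z$. The stopped stochastic integral has mean zero, so bounded convergence gives
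$$0\le\frac1t\,\mathbb E\big[Z^i_{t\wedge\tau}\big]=\mathbb E\Big[\frac1t\int_0^{t\wedge\tau}\beta_i(Z_s)\,ds\Big]\longrightarrow\beta_i(z)\qquad(t\downarrow0).$$
Taking $z=0$ gives $c_i\ge0$. Taking $z=re_j$ with $j\ne i$ and letting $r\to\infty$ gives $A_{ij}\ge0$. ∎
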